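\documentclass[reqno,a4paper]{amsart}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage[british]{babel}
\usepackage{amsmath,amssymb,amsthm,booktabs,enumitem}
\usepackage[all]{xy}
\usepackage[colorlinks,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{corollary}[subsection]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}
\newtheorem{example}[subsection]{Example}
\newtheorem{remark}[subsection]{Remark}

\newcommand{\LL}{\mathcal{L}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\QQ}{\mathcal{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\op}{^{\mathrm{op}}}
\newcommand{\mk}[1]{\mathsf{#1}}
\newcommand{\HSD}{\textup{(HSD)}}
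\newcommand{\DPN}{\textup{(DPN)}}
\newcommand{\DI}{\textup{(DI2)}}
\newcommand{\NEC}{\textup{(NEC)}}
\newcommand{\NMC}{\textup{(NMC)}}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Cok}{Cok}
\DeclareMathOperator{\Img}{Im}
\DeclareMathOperator{\coker}{coker}

\begin{document}

\title{The weakest hereditary hypothesis for the two-categorical Snake Lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Caviglia, Mesiti and Van~der Linden proved a Snake Lemma for 2-categories under two incomparable sets of hypotheses, each of which implies the condition (DPN) that dinversion preserve normality. We replace them by a single self-dual hypothesis, tameness, which is strictly weaker than both, and we prove that it is optimal: a 2-category with a strong bizero object, 2-kernels and 2-cokernels is tame if and only if the Snake Lemma holds in every such 2-category admitting a conservative exact 2-functor to it. It follows that (DPN), although necessary for the Snake Lemma, is not sufficient, and that no condition inherited along conservative exact 2-functors is equivalent to the Snake Lemma. In the additive case, by contrast, the Snake Lemma is equivalent to (DPN), and even to the self-duality of homology.
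\end{abstract}

\maketitle

\section{Introduction}

To state the Snake Lemma, one needs nothing beyond kernels and cokernels. To prove it, one needs an exactness axiom, and several incomparable ones are in use. This paper determines what they have in common, and how far they can be weakened.

Our starting point is the work of Caviglia, Mesiti and Van~der Linden \cite{CMV} on \emph{2-z-exact} 2-categories, those with a strong bizero object, 2-kernels and 2-cokernels. They prove the Snake Lemma when every antinormal morphism is normal, which is condition \DI\ \cite[Theorem~6.9]{CMV}. They prove it a second time when dinversion preserves normality, which is condition \DPN, provided that either the normal 2-epimorphisms or the normal 2-monomorphisms are closed under composition \cite[Theorem~9.19]{CMV}. In dimension one these results are due to Peschke and Van~der Linden \cite[Section~2.2 and Remark~3.3.2]{PVdL}, and the second goes back to the proof for homological categories in \cite{BB}; see also \cite{Jafari}. When both closure properties hold, Grandis gives exactness criteria for an individual diagram \cite[Proposition~3.3.4]{Grandis}.

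Condition \DPN\ follows from \DI, and it is necessary for the Snake Lemma. The obvious question is therefore whether it suffices. It is explained in \cite[Section~9.7]{CMV} why the first proof does not go through under \DPN\ alone, but no counterexample is given there, and we know of none elsewhere.

\subsection{Main results}

Call a property \emph{hereditary} when it passes from \(\LL\) to \(\LL'\) along every 2-functor \(\LL'\to\LL\) that preserves the bizero object, 2-kernels and 2-cokernels and reflects equivalences. All the hypotheses of \cite{CMV} just listed are hereditary. So is any axiom saying that, if certain 1-cells built from 2-kernels and 2-cokernels are normal, then so are certain others.

Section~\ref{S:Tame} introduces a hereditary, self-dual property, \emph{tameness}. It consists of \DPN\ and the demand that each ladder, once reduced, satisfy one of three normality conditions. It is strictly weaker than each set of hypotheses of \cite{CMV}, and it implies the Snake Lemma (Theorem~\ref{T:Tame}). This half of the work isolates and shortens what the known proofs do.

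The main result is the converse, proved in Section~\ref{S:Optimal}: \emph{tameness is the weakest hereditary property that implies the Snake Lemma} (Theorem~\ref{T:Main}). From any reduced ladder that is not tame, we build a 2-category over the given one in which the two objects that a connecting 1-cell should identify are inequivalent. This answers the question above in the negative. It also shows that no hereditary property whatsoever is equivalent to the Snake Lemma (Corollary~\ref{C:Counter}).

In Section~\ref{S:Additive} we prove that the answer is positive when the 1-truncation is additive: there the Snake Lemma, \DPN\ and homological self-duality are equivalent (Theorem~\ref{T:Additive}). The Snake Lemma for preabelian categories has been studied by Generalov, Kopylov and Kuz'minov \cite{Generalov,KK00,KK09,Kopylov}, under stability assumptions on kernels or cokernels. We use the connecting morphism of Fay, Hardie and Hilton \cite{FHH}, as Generalov does, but make no such assumption.

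\section{Preliminaries}\label{S:Prelim}

\subsection{Truncation}\label{SS:Trunc}

We use the terminology of \cite{CMV}. The \emph{1-truncation} \(\tau_1\LL\) of a 2-z-exact 2-category \(\LL\) has the objects of \(\LL\), and the isomorphism classes of 1-cells as its morphisms. By \cite[Remark~6.25]{CMV} (see also \cite[Section~1]{CJMR}) it is \emph{z-exact}, that is, pointed with kernels and cokernels. Moreover, a 1-cell is an equivalence, a 2-kernel of \(f\) or a 2-cokernel of \(f\) exactly when its class is an isomorphism, a kernel of \([f]\) or a cokernel of \([f]\), respectively. Thus normality, 2-exactness and commutativity up to an invertible 2-cell can all be tested in \(\tau_1\LL\).

Accordingly, we work in a z-exact category \(\CC\), and say that \(\LL\) has one of the properties defined below when \(\tau_1\LL\) has it. A z-exact category is itself a locally discrete 2-z-exact 2-category.

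\subsection{Normal subobjects}

A morphism is \emph{normal} when it is a normal epimorphism followed by a normal monomorphism, or equivalently when the comparison from its coimage to its image is invertible. A sequence is \emph{exact} when its morphisms are normal and the image of each is the kernel of the next. We write \(A\lhd B\) for a normal subobject and \(B/A\) for its cokernel. The following facts and their duals hold in every z-exact category; see \cite[Sections~3 and~4]{CMV} and \cite[Section~4.1]{Afsa}.
\begin{enumerate}[label=(N\arabic*)]
\item If \(m\) is a monomorphism and \(mu\) is normal, or a normal monomorphism, then so is \(u\).
\item A normal morphism with zero kernel is a normal monomorphism. If its cokernel is zero as well, it is invertible.
\item Two normal subobjects \(A,K\lhd B\) have a meet \(A\wedge K\lhd B\), their pullback, and a join \(A\vee K\lhd B\). The composites \(A\to B/K\) and \(K\to B/A\) both have kernel \(A\wedge K\) and cokernel \(B/(A\vee K)\).
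\end{enumerate}
The two composites in (N3) are each other's \emph{dinversion}. We consider these conditions on \(\CC\).
\begin{itemize}[leftmargin=4.5em]
\item[\HSD] If \(A\leq W\) are normal subobjects of \(B\), then \(W/A\to B/A\to B/W\) is short exact.
\item[\DPN] For \(A,K\lhd B\), the morphism \(A\to B/K\) is normal if and only if \(K\to B/A\) is.
\item[\DI] For \(A,K\lhd B\), the morphism \(A\to B/K\) is normal.
\item[\NEC] Normal epimorphisms are closed under composition.
\item[\NMC] Normal monomorphisms are closed under composition.
\end{itemize}
The first is \emph{homological self-duality}, in the form of the Third Isomorphism Property \cite[Section~4]{CMV}. We have \DI\ \(\Rightarrow\) \DPN\ \(\Rightarrow\) \HSD\ \cite[Proposition~9.3]{CMV}.

\subsection{Ladders}

A \emph{ladder} is a commutative diagram
\[
\xymatrix{
0\ar[r]&A\ar[r]^a\ar[d]_f&B\ar[r]^b\ar[d]_g&C\ar[r]\ar[d]^h&0\\
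0\ar[r]&X\ar[r]_c&Y\ar[r]_d&Z\ar[r]&0}
\]
with short exact rows and normal verticals. A \emph{connecting morphism} for it is a morphism \(\partial\) making
\[
0\to\Ker f\to\Ker g\xrightarrow{\ \overline b\ }\Ker h\xrightarrow{\ \partial\ }\Cok f\xrightarrow{\ \underline c\ }\Cok g\to\Cok h\to0
\]
exact. We say that \emph{the Snake Lemma holds} when every ladder has one. The statement in \cite{CMV} also allows rows that are exact but not short. That version is reduced to ours in \cite[Section~6.19]{CMV} using only \HSD, so the two are equivalent by the next proposition. In the presence of \NEC\ or \NMC, this proposition is part of an exercise in \cite[Section~3.3]{PVdL}.

\begin{proposition}\label{P:Necessary}
If the Snake Lemma holds, then so does \DPN.
\end{proposition}
\begin{proof}
Let \(A,K\lhd B\), and suppose that \(A\to B/K\) is a normal epimorphism \(f\colon A\to X\) followed by a normal monomorphism \(c\). Put \(C=B/A\), \(Y=B/K\) and \(Z=Y/X\), and let \(g\) be the projection. By (N3) the induced \(h\colon C\to Z\) is a cokernel of \(K\to C\), so we have a ladder. Since \(\Cok f=0\), exactness at \(\Ker h\) makes \(\overline b\colon K\to\Ker h\) a normal epimorphism. Hence \(K\to B/A\) is normal.
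\end{proof}

A ladder is \emph{reduced} when \(f\) is a normal monomorphism and \(h\) is a normal epimorphism.

\begin{lemma}\label{L:Reduce}
Under \HSD, every ladder has a functorially associated reduced ladder, its \emph{reduction}, with the same \(\Ker h\) and \(\Cok f\). A connecting morphism for the reduction is one for the ladder.
\end{lemma}
\begin{proof}
By (N3), \(\Ker f=A\wedge\Ker g\) is normal in \(B\). Put \(B'=B/\Ker f\) and \(Y'=X\vee\Img g\), so that \(Y/Y'=\Cok h\). By \HSD, the rows \(\Img f\to B'\to C\) and \(X\to Y'\to\Img h\) are short exact. The induced \(g'\colon B'\to\Img g\to Y'\) is normal by (N1) and its dual, so these rows form a reduced ladder. By \HSD\ again, the sequences
\[
\Ker f\to\Ker g\to\Ker g'\qquad\text{and}\qquad\Cok g'\to\Cok g\to\Cok h
\]
are short exact. Splice them with \(0\to\Ker g'\to\Ker h\to\Cok f\to\Cok g'\to0\).
\end{proof}

\subsection{Hereditary properties}\label{SS:Hereditary}

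A functor between z-exact categories is \emph{exact} when it preserves the zero object, kernels and cokernels, and \emph{conservative} when it reflects isomorphisms. A 2-functor between 2-z-exact 2-categories is \emph{conservative exact} when its truncation is. A property is \emph{hereditary} when it passes from the codomain of every such 2-functor to its domain.

A conservative exact functor reflects zero morphisms, kernels, cokernels, normal morphisms, normal monomorphisms and normal epimorphisms, because each of these notions amounts to the invertibility of canonical comparisons. The five conditions above are therefore hereditary. The following lemma lets us construct such 2-functors in dimension one.

\begin{lemma}\label{L:Lift}
Let \(\LL\) be 2-z-exact, let \(\EE\) be z-exact, and let \(G\colon\EE\to\tau_1\LL\) be faithful, conservative and exact. Then there is a 2-z-exact \(\LL'\) with \(\tau_1\LL'\cong\EE\) and a conservative exact 2-functor \(\LL'\to\LL\).
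\end{lemma}
\begin{proof}
Give \(\LL'\) the objects of \(\EE\). Let \(\LL'(S,S')\) be the full subcategory of \(\LL(GS,GS')\) on the 1-cells whose class comes from \(\EE(S,S')\). Then \(\tau_1\LL'\cong\EE\), and the zero object of \(\EE\) is a strong bizero object of \(\LL'\). A 1-cell representing a kernel in \(\EE\) is a 2-kernel in \(\LL\). It is also one in \(\LL'\): the required factorisations exist in \(\EE\), and the condition on 2-cells is inherited since the hom-categories are full subcategories. The case of 2-cokernels is dual.
\end{proof}

\section{The Snake Lemma for tame ladders}\label{S:Tame}

\subsection{The objects attached to a reduced ladder}\label{SS:Notation}

For a reduced ladder, put
\begin{gather*}
K=\Ker g,\qquad I=\Img g,\qquad J=\Cok g,\qquad H=\Ker h,\qquad N=\Cok f,\\
P=\Ker(hb),\qquad R=\Cok(cf),\qquad W=A\vee K,\qquad Q=B/W,\qquad M=X\wedge I.
\end{gather*}
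Unlabelled arrows between these objects are the canonical ones. We have \(A\wedge K=0\) in \(B\) and \(X\vee I=Y\). By (N3),
\[
Q=\Cok(A\to I)=\Cok(K\to C)\qquad\text{and}\qquad M=\Ker(I\to Z)=\Ker(X\to J).
\]
Also \(W\leq P\), and \(A\lhd M\) by (N1). Duality fixes \(I\) and exchanges the two members of each of the pairs
\begin{equation}\label{E:Duality}
(B,Y),\quad(C,X),\quad(A,Z),\quad(K,J),\quad(H,N),\quad(P,R),\quad(M,Q),\quad(W,Y/M).
\end{equation}
Under \DPN, the morphism \(K\to C\) is normal exactly when \(A\to I\) is, and \(X\to J\) is normal exactly when \(I\to Z\) is.

\begin{definition}
A reduced ladder is \emph{tame} when it satisfies at least one of these conditions:
\begin{enumerate}[label=(T\arabic*)]
\item \(hb\colon B\to Z\) is a normal epimorphism;
\item \(cf\colon A\to Y\) is a normal monomorphism;
\item \(K\to C\) and \(X\to J\) are both normal.
\end{enumerate}
A z-exact category is \emph{tame} when it satisfies \DPN\ and all its reduced ladders are tame.
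\end{definition}

Tameness is self-dual, and it is hereditary by Section~\ref{SS:Hereditary}. Conditions \NEC, \NMC\ and \DI\ imply (T1), (T2) and (T3), respectively, for every reduced ladder. Hence the next theorem contains Theorems~6.9 and~9.19 of \cite{CMV}. Its last assertion contains the naturality of \(\partial\) in \cite[Theorem~7.10]{CMV}.

\begin{theorem}\label{T:Tame}
In a 2-z-exact 2-category satisfying \DPN, every ladder whose reduction is tame has a connecting 1-cell. In particular, the Snake Lemma holds in every tame 2-category.

For each \(i\), on the ladders whose reduction satisfies \textup{(T\(i\))}, the connecting 1-cell may be chosen to commute with all morphisms of ladders up to an invertible 2-cell.
\end{theorem}
\begin{proof}
We work in the truncation, and by Lemma~\ref{L:Reduce} we may assume the ladder reduced. Case (T2) is dual to case (T1). In the other two cases we produce short exact sequences
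\begin{equation}\label{E:Two}
K\xrightarrow{\ \overline b\ }H\to M/A\qquad\text{and}\qquad M/A\to N\xrightarrow{\ \underline c\ }J,
\end{equation}
so that \(H\to M/A\to N\) is a connecting morphism. The second sequence is short exact as soon as \(X\to J\) is normal. Indeed, \(X\to J\) is then a normal epimorphism with kernel \(M\), and \HSD\ applies to \(A\leq M\) in \(X\).

Assume (T1), so that \(Z=B/P\). By \HSD, the sequences \(P/A\to C\to Z\) and \(P/K\to I\to Z\) are short exact. Thus \(P/A=H\) and \(P/K=M\). Moreover \(I\to Z\) is normal, hence so is \(X\to J\). Now consider \(A,K\lhd P\). The morphism \(A\to P/K=M\) is a normal monomorphism. By \DPN\ and (N3), its dinversion \(K\to P/A=H\) is a normal monomorphism with cokernel \(M/A\). This gives \eqref{E:Two}.

Assume (T3). Then \(K\lhd C\) and \(A\lhd I\), both with cokernel \(Q\), and \(I\to Z\) is a normal epimorphism with kernel \(M\). Applying \HSD\ to \(K\leq H\) in \(C\) and to \(A\leq M\) in \(I\), we find that \(H/K\) and \(M/A\) are both kernels of \(Q\to Z\). This gives \eqref{E:Two} again.

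In case (T1), \(\partial\) is the unique morphism whose composite with the epimorphism \(P\to H\) is \(P\to M\to N\). In case (T3), it is \(H\to\Ker(Q\to Z)\cong M/A\to N\). Both descriptions are natural in the ladder.
\end{proof}

We make no claim about naturality between ladders of different types.

\begin{example}
Tameness does not imply any of \DI, \NEC\ and \NMC. The 2-category \(\mathcal{H}\) of Hilbert lattices satisfies \DPN, \NEC\ and \NMC, but not \DI\ \cite[Section~9]{CMV}. The proof above shows that (T1) makes \(X\to J\) normal, and dually (T2) makes \(K\to C\) normal. So every reduced ladder of \(\mathcal{H}\) satisfies (T3). The category \(\mathsf{Grp}\) of groups satisfies \DI\ and fails \NMC\ \cite[Remark~9.6]{CMV}. Hence \(\mathcal{H}\times\mathsf{Grp}\times\mathsf{Grp}\op\) is tame and fails all three conditions.
\end{example}

\section{Tameness is optimal}\label{S:Optimal}

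\subsection{The statement}

We now come to the main result.

\begin{theorem}\label{T:Main}
For a 2-z-exact 2-category \(\LL\), the following conditions are equivalent:
\begin{enumerate}[label=\textup{(\roman*)}]
\item \(\LL\) is tame;
\item the Snake Lemma holds in every 2-z-exact 2-category \(\LL'\) that admits a conservative exact 2-functor \(\LL'\to\LL\).
\end{enumerate}
Consequently, every hereditary property that implies the Snake Lemma implies tameness.
\end{theorem}

Since tameness is hereditary, (i) implies (ii) by Theorem~\ref{T:Tame}. Condition (ii) implies \DPN\ by Proposition~\ref{P:Necessary}. In view of Lemma~\ref{L:Lift}, it remains to prove the following.

\begin{proposition}\label{P:Cover}
Let \(\CC\) be a z-exact category that satisfies \DPN\ and has a reduced ladder which is not tame. Then there are a z-exact category \(\EE\) in which the Snake Lemma fails and a faithful, conservative, exact functor \(\EE\to\CC\).
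\end{proposition}

A connecting morphism induces an isomorphism \(\Cok\overline b\cong\Ker\underline c\). To rule one out, we first build a category \(\DD\) over \(\CC\) in which these two objects have different colours. We then adjoin to \(\DD\) the few objects of the ladder that it lacks.

\subsection{Marked objects}

For morphisms of \(\CC\) with a common domain, let \(\approx\) be the equivalence relation generated by \(\xi\approx m\xi\), for \(m\) a monomorphism. It has three properties:
\begin{enumerate}[label=(E\arabic*)]
\item if \(\xi\approx\xi'\), then \(\xi s\approx\xi's\);
\item if \(\xi\approx\xi'\) and \(\xi=0\), then \(\xi'=0\);
\item if \(q\) is a normal epimorphism and \(\xi q\approx\xi'q\), then \(\xi\approx\xi'\).
\end{enumerate}
The first two are clear. For the third, they show that each term of a zigzag from \(\xi q\) to \(\xi'q\) annihilates \(\ker q\), and so factors through \(q\). Cancelling the epimorphism \(q\) gives a zigzag from \(\xi\) to \(\xi'\). Dually, for morphisms with a common codomain, let \(\sim\) be generated by \(x\sim xe\), for \(e\) an epimorphism.

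A \emph{mark} on an object \(S\) is a pair \((x,\xi)\) of a morphism \(x\) into \(S\) and a morphism \(\xi\) out of \(S\), such that either \(\xi x\neq0\), or the pair is the \emph{empty mark} \((0\to S,\,S\to0)\). Given marks \((x,\xi)\) on \(S\) and \((x',\xi')\) on \(S'\), we say that \(\varphi\colon S\to S'\)
\begin{itemize}
\item \emph{carries} the mark when both marks are non-empty, \(\varphi x\sim x'\) and \(\xi'\varphi\approx\xi\);
\item \emph{kills} the mark when \(\varphi x=0\) and \(\xi'\varphi=0\).
\end{itemize}
These cases exclude each other. By (E1) and (E2),
\begin{equation}\label{E:Carry}
\text{if \(\varphi\) carries the mark and \(\varphi s=0\), then \(\xi s=0\).}
\end{equation}

An object of \(\DD\) is an object of \(\CC\) with six marks, of kinds named \(\mk A\), \(\mk K\), \(\mk U\), \(\mk Z\), \(\mk J\) and \(\mk V\). If its \(\mk U\)-mark and its \(\mk V\)-mark are both non-empty, it also has a \emph{colour}, left or right. A morphism of \(\DD\) is a morphism of \(\CC\) that carries or kills each of the six marks, and that preserves the colour if it carries both the \(\mk U\)-mark and the \(\mk V\)-mark.

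\begin{lemma}\label{L:Marks}
The category \(\DD\) is z-exact, and the forgetful functor \(\DD\to\CC\) is faithful, conservative and exact. The kernel of \(\varphi\colon S\to S'\) has a non-empty mark of a given kind exactly when \(S\) has one and \(\varphi\) kills it; if the kernel is coloured, it has the colour of \(S\). Dually for cokernels. Isomorphic coloured objects have the same colour.
\end{lemma}
\begin{proof}
We treat one kind of mark at a time. By (E1), (E2) and their duals, a composite carries the mark if both factors do, and kills it otherwise. So \(\DD\) is a category. It is pointed, since zero morphisms kill every mark. An isomorphism of \(\CC\) can kill a mark only if both marks are empty, and if it carries the mark then so does its inverse. This proves conservativity and the last assertion.

Let \(k\colon S_1\to S\) be a kernel of \(\varphi\) in \(\CC\). If \(S\) has a non-empty mark \((x,\xi)\) and \(\varphi\) kills it, write \(x=kx_1\) and give \(S_1\) the mark \((x_1,\xi k)\), which \(k\) carries. Otherwise give \(S_1\) the empty mark; then \(k\) kills the mark, by \eqref{E:Carry}. If \(S_1\) needs a colour, give it that of \(S\).

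Let \(\psi\colon S_2\to S\) be a morphism of \(\DD\) with \(\varphi\psi=0\). Write \(\psi=k\psi_1\), and let \((x_2,\xi_2)\) be the mark of \(S_2\). If \(\psi\) kills the mark, so does \(\psi_1\). If \(\psi\) carries it, then \(\varphi\) does not, so the mark of \(S_1\) is \((x_1,\xi k)\). Then \(\xi k\psi_1\approx\xi_2\), and \(k\psi_1x_2\sim kx_1\) gives \(\psi_1x_2\sim x_1\) by the dual of (E3). So \(\psi_1\) carries the mark. It follows that \(\psi_1\) also satisfies the colour condition. Thus \(k\) is a kernel in \(\DD\). Cokernels are dual.
\end{proof}

\subsection{Marking a ladder that is not tame}\label{SS:Marking}

Fix \(\CC\) and a ladder as in Proposition~\ref{P:Cover}, with the notation of Section~\ref{SS:Notation}. If \(\overline b\) or \(\underline c\) is not normal, we may take \(\EE=\CC\). So assume that both are normal; in particular \(K\lhd H\). Since (T3) fails, we may assume by duality that \(K\to C\) is not normal. Then \(A\to I\) is not normal either, so \(K\neq0\) and \(A\neq0\). Also \(Z\neq0\), since (T1) fails. There are two cases.

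\emph{Case I: \(I\to Z\) is not normal.} Then \(X\to J\) is not normal, so \(J\neq0\). Our assumptions are invariant under the duality \eqref{E:Duality}.

\emph{Case II: \(I\to Z\) is normal.} It is then a normal epimorphism, and we replace the bottom row of the ladder by \(M\to I\to Z\). This gives a reduced ladder with the same \(\overline b\), in which \(hb\) and \(K\to C\) are still not normal. From now on, in Case II, we have \(Y=I\), \(X=M\), \(R=Q\) and \(J=0\).

We shall lift the commutative diagram
\begin{equation}\label{E:Seven}
\vcenter{\xymatrix{
P\ar[r]\ar[d]&M\ar[r]\ar[d]&N\ar[d]\\
H\ar[r]&Q\ar[r]&R}}
\end{equation}
to \(\DD\). In Case I the marks are given by the following table. The morphisms \(x\) and \(\xi\) are the canonical ones, and all marks not listed are empty.
\[
\begin{array}{clcc}
\toprule
\text{kind}&\text{objects}&\text{domain of }x&\text{codomain of }\xi\\
\midrule
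\mk A&P,\ M&A&Y\\
\mk K&P,\ H&K&C\\
\mk U&P,\ M,\ N&W&N\\
\mk U&H&W&H/K\\
\midrule
\mk Z&R,\ Q&B&Z\\
\mk J&R,\ N&X&J\\
\mk V&R,\ Q,\ H&H&Y/M\\
\mk V&N&\Ker\underline c&Y/M\\
\bottomrule
\end{array}
\]
In Case II the marks of kinds \(\mk A\), \(\mk K\), \(\mk U\) and \(\mk Z\) are as in the table, and all \(\mk J\)-marks are empty. Put \(T=\Ker(Q\to Z)\). The \(\mk V\)-mark of \(Q=R\) is now \((T\to Q,\ Q\to B/P)\). That of \(S\in\{H,M,N\}\) is \((1_S,\ S\to Q\to B/P)\), and that of \(P\) is empty.

In both cases we colour \(H\) left and \(N\) right. In Case II we also colour \(M\) right.

\begin{lemma}\label{L:Marked}
These data make \eqref{E:Seven} a diagram in \(\DD\). Each of its arrows carries a given mark if that mark is non-empty at both ends, and kills it otherwise.
\end{lemma}
\begin{proof}
For the kinds \(\mk A\) and \(\mk K\), the composites \(\xi x\) are the non-zero monomorphisms \(A\to Y\) and \(K\to C\). The arrows between marked objects commute with \(x\) and \(\xi\). The other arrows out of marked objects annihilate \(x\), and no arrow leads from an unmarked object to a marked one. The kinds \(\mk Z\) and, in Case I, \(\mk J\) are dual.

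For the kind \(\mk U\), note that \(W\to Q\) and \(W\to R\) are zero. Two points remain: that \(P\to H/K\) and \(P\to N\) are \(\approx\)-equivalent, and that their composites with \(W\to P\) are non-zero. By (N3), the morphisms \(K\to P/A\) and \(A\to P/K\) have a common cokernel \(P'\). By \HSD\ and (N1), we have \(P/A\lhd H\) and \(P/K\lhd M\). Apply \HSD\ to \(K\leq P/A\) in \(H\), to \(A\leq P/K\) in \(M\), and to \(A\leq M\) in \(X\). We obtain monomorphisms
\[
P'\to H/K\qquad\text{and}\qquad P'\to M/A\to N,
\]
which proves the first point. For the second, it now suffices to consider \(W\to H/K\). If it were zero, the subobjects \(K\leq W/A\) of \(C\) would coincide. But \(W/A\lhd C\) by \HSD, whereas \(K\to C\) is not normal.

In Case I the kind \(\mk V\) is dual to the kind \(\mk U\). In Case II, apply \HSD\ to \(W/A\leq H\) in \(C\) and to \(W/K\leq M\) in \(I\). This shows that \(T\to Q\to Z\) is short exact, and that \(H\to T\) and \(M\to T\) are epimorphisms. Hence so is \(N\to T\). Therefore the arrows between \(H\), \(M\), \(N\) and \(Q\) preserve \(x\) up to \(\sim\), and they commute with \(\xi\). The arrows out of \(P\) are annihilated by \(\xi\).

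It remains to see that \(T\to B/P\) is non-zero in Case II. If it were zero, \(B\to B/P\) would factor through \(hb\). The epimorphism \(hb\) factors through \(B\to B/P\) in any case, so it would be a cokernel of \(P\to B\). This contradicts the failure of (T1).

Finally, the only arrow that carries both the \(\mk U\)-mark and the \(\mk V\)-mark is \(M\to N\) in Case II, and it preserves the colour.
\end{proof}

\subsection{Adjoining the ladder}

Call the objects of \(\DD\) \emph{old}. From now on, \(P\), \(M\), \(N\), \(H\), \(Q\) and \(R\) denote the old objects just defined. The category \(\EE\) has in addition \emph{new} objects, which are formal copies of \(B\), \(C\), \(I\) and, in Case I only, of \(X\) and \(Y\). To each new object \(S\) we attach two old objects, as follows.
\[
\begin{array}{c|ccccc}
S&B&C&I&X&Y\\\hline
S_\flat&P&H&M&M&M\\
S^\sharp&Q&Q&Q&N&R
\end{array}
\]
In \(\CC\) there are a canonical monomorphism \(S_\flat\to S\) and a canonical epimorphism \(S\to S^\sharp\). For an old object \(S\), put \(S_\flat=S=S^\sharp\).

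A morphism \(S\to S'\) of \(\EE\) is a morphism of \(\CC\) between the underlying objects, of one of two sorts.
\begin{itemize}
\item The \emph{principal} morphisms are the identities of the new objects, \(b\colon B\to C\), \(B\to I\) and, in Case I, \(I\to Y\), \(g\colon B\to Y\) and \(c\colon X\to Y\).
\item The \emph{ordinary} morphisms are the composites \(S\to S^\sharp\xrightarrow{\mu}S'_\flat\to S'\) with \(\mu\) in \(\DD\).
\end{itemize}
By Lemma~\ref{L:Marked}, each composite \(S_\flat\to S\to S^\sharp\) lies in \(\DD\). Also, each principal morphism \(S\to S'\) induces morphisms \(S_\flat\to S'_\flat\) and \(S^\sharp\to S'^\sharp\) of \(\DD\). It follows that \(\EE\) is closed under composition. It is a pointed category, it contains \(\DD\) as a full subcategory, and it has a faithful functor \(G\colon\EE\to\CC\).

\begin{lemma}\label{L:Adjoin}
The category \(\EE\) is z-exact, and \(G\) is conservative and exact.
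\end{lemma}
\begin{proof}
We begin with an observation:
\begin{equation}\label{E:Principal}
\text{no principal morphism \(S\to S'\) factors in \(\CC\) through \(S'_\flat\to S'\) or through \(S\to S^\sharp\).}
\end{equation}
Indeed, if \(S\neq X\), then \(S\to S'\to Z\) is non-zero while \(S'_\flat\to Z\) is zero. If \(S=X\), use \(J\) in place of \(Z\). Dually, if \(S'\neq C\), then \(A\to S\to S'\) is non-zero while \(A\to S^\sharp\) is zero. If \(S'=C\), use \(K\) in place of \(A\).

By \eqref{E:Principal} applied to identities, an ordinary morphism that is invertible in \(\CC\) has old domain and old codomain. It is then invertible by Lemma~\ref{L:Marks}. A principal morphism other than an identity has a non-zero kernel or cokernel in \(\CC\). So \(G\) is conservative.

Next we construct a kernel, preserved by \(G\), of a morphism \(\varphi\colon S\to S'\) of \(\EE\). We may assume that \(\varphi\neq0\). It restricts to a morphism \(\varphi_\flat\colon S_\flat\to S'_\flat\) of \(\DD\). Suppose first that
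\begin{equation}\label{E:Low}
\text{the kernel of \(\varphi\) in \(\CC\) factors through \(S_\flat\to S\).}
\end{equation}
Let \(S_1\to S_\flat\) be the kernel of \(\varphi_\flat\) in \(\DD\). Then \(S_1\to S\) is an ordinary morphism, and it is a kernel of \(\varphi\) in \(\CC\). A morphism \(\psi\) of \(\EE\) with \(\varphi\psi=0\) is not principal, by \eqref{E:Principal} and \eqref{E:Low}. So it is ordinary, and its middle part is annihilated by \(\varphi_\flat\), hence factors through \(S_1\) in \(\DD\). Thus \(S_1\to S\) is a kernel in \(\EE\).

Condition \eqref{E:Low} holds when \(S\) is old. It also holds when \(\varphi\) is principal, since \(A,K\leq P\). So let \(S\) be new and \(\varphi\) ordinary, with middle part \(\mu\neq0\).

If \(S\) is \(B\), \(C\) or \(I\), then \(S^\sharp=Q\). The morphism \(x\colon B\to Q\) of the \(\mk Z\)-mark is an epimorphism, so \(\mu\) cannot kill that mark, and therefore carries it. By \eqref{E:Carry}, the kernel of \(\varphi\) lies in \(\Ker(S\to Z)=S_\flat\). This is \eqref{E:Low}. If \(S=X\), the same argument applies with the \(\mk J\)-mark of \(N\), since \(\Ker(X\to J)=M\).

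If \(S=Y\), then \(\mu\) cannot kill both the \(\mk Z\)-mark and the \(\mk J\)-mark of \(R\). For \(\varphi\) would then annihilate \(I\) and \(X\), whose join is \(Y\). Three possibilities remain.
\begin{itemize}
\item If \(\mu\) carries both marks, the kernel of \(\varphi\) lies in \(X\wedge I=M\), and \eqref{E:Low} holds.
\item If \(\mu\) kills the \(\mk Z\)-mark and carries the \(\mk J\)-mark, the kernel of \(\varphi\) in \(\CC\) is \(I\). The principal morphism \(I\to Y\) is then a kernel in \(\EE\). Indeed, ordinary morphisms into \(Y\) factor through it because \(I_\flat=Y_\flat\), and the principal ones annihilated by \(\varphi\) are those from \(B\) and \(I\).
\item If \(\mu\) carries the \(\mk Z\)-mark and kills the \(\mk J\)-mark, the kernel in \(\CC\) is \(X\). Then \(c\) is a kernel in \(\EE\), because \(X_\flat=Y_\flat\) and \(c\) is the only principal morphism annihilated by \(\varphi\).
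\end{itemize}

In Case I, cokernels are obtained by the duality \eqref{E:Duality}. The dual arguments for morphisms into \(I\), \(C\) and \(B\) use only the \(\mk A\)-marks and the \(\mk K\)-marks, together with the principal morphisms \(b\) and \(B\to I\). These are the same in Case II, so the arguments apply there as well.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{P:Cover}]
The morphisms \(b\), \(g\) and \(c\) belong to \(\EE\); in Case II, \(c\) is the ordinary morphism \(M\to I\). Take \(a=\ker b\) and \(d=\coker c\) in \(\EE\), and let \(f\) and \(h\) be the induced morphisms. Since \(G\) is conservative and exact, this is a ladder in \(\EE\) lying over the given one. For the same reason, the ordinary morphisms \(H\to C\) and \(X\to N\) are a kernel of \(h\) and a cokernel of \(f\).

The kernel of \(g\) in \(\EE\) is the kernel of \(P\to M\) in \(\DD\). That arrow carries the \(\mk U\)-mark, and \(P\) has an empty \(\mk V\)-mark. By Lemma~\ref{L:Marks}, both of these marks are empty on \(\Ker g\), so \(\overline b\) kills them. By the same lemma, \(\Cok\overline b\) is an old object with the colour of \(H\), which is left.

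Dually, in Case I, \(\Ker\underline c\) is an old object with the colour of \(N\), which is right. In Case II this holds because \(\Ker\underline c=N\).

A connecting morphism would be normal, with coimage \(\Cok\overline b\) and image \(\Ker\underline c\). These objects would then be isomorphic in \(\DD\), which Lemma~\ref{L:Marks} forbids.
\end{proof}

This completes the proof of Theorem~\ref{T:Main}.

\subsection{Condition (DPN) does not suffice}

To apply the theorem, we need one ladder that is not tame.

\begin{example}\label{Ex:Q}
Let \(\QQ\) be the category of abelian groups with no element of order~4. It is closed under subgroups and products, hence reflective in the category of abelian groups, and z-exact. Its normal epimorphisms are the surjections, so \NEC\ holds. A morphism is normal exactly when its cokernel as a map of abelian groups lies in \(\QQ\). For \(A,K\lhd B\), both \(A\to B/K\) and \(K\to B/A\) have \(B/(A+K)\) as that cokernel, so \DPN\ holds.

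Consider the reduced ladder
\[
\xymatrix@C=5em{
\ZZ\ar[r]^-{m\mapsto(m,0)}\ar[d]_2&\ZZ^2\ar[r]^-{(m,n)\mapsto n}\ar[d]^g&\ZZ\ar[d]\\
\ZZ\ar[r]_2&\ZZ\ar[r]&\ZZ/2}
\]
in which \(g(m,n)=4m-n\). As maps of abelian groups, both \(cf\) and \(K\to C\) have cokernel \(\ZZ/4\). So (T2) and (T3) fail. The dual ladder in \(\QQ\op\) fails (T1). The pair of the two is therefore a reduced ladder in \(\QQ\times\QQ\op\) that is not tame.
\end{example}

\begin{corollary}\label{C:Counter}
There is a 2-z-exact 2-category that satisfies \DPN\ and in which the Snake Lemma fails. Moreover, no hereditary property is equivalent to the Snake Lemma.
\end{corollary}
\begin{proof}
By Theorem~\ref{T:Tame}, the Snake Lemma holds in \(\QQ\) and in \(\QQ\op\), hence in their product. The product satisfies \DPN\ and is not tame. By Theorem~\ref{T:Main}, the Snake Lemma fails in some \(\LL'\) with a conservative exact 2-functor to \(\QQ\times\QQ\op\). This \(\LL'\) has every hereditary property of \(\QQ\times\QQ\op\), including \DPN.
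\end{proof}

\begin{remark}
The same example shows that tameness is not necessary for the Snake Lemma in one given 2-category, so the quantification over \(\LL'\) in Theorem~\ref{T:Main} cannot be dropped. In the counterexample, \(\overline b\) and \(\underline c\) are normal for every ladder, because they are so in \(\QQ\times\QQ\op\). Only the connecting morphism is missing.
\end{remark}

\section{The additive case}\label{S:Additive}

In the presence of subtraction, no hypothesis on ladders is needed. Throughout this section, \(\CC\) is an additive z-exact category, that is, a preabelian category.

\begin{lemma}\label{L:AddDPN}
If \(\CC\) satisfies \HSD, then it satisfies \DPN.
\end{lemma}
\begin{proof}
Let \(A,K\lhd B\), and suppose that \(\alpha\colon A\to B/K\) is normal. Put \(D=A\wedge K\). By \HSD, the subobjects \(A/D\) and \(K/D\) of \(B/D\) are normal, with cokernels \(B/A\) and \(B/K\). The morphism \(A/D\to B/K\) is the image of \(\alpha\), and it suffices to show that \(K/D\to B/A\) is a normal monomorphism. So we may assume that \(\alpha\) is a normal monomorphism.

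Write \(a\) and \(k\) for the inclusions and \(p\) for the projection onto \(B/K\). If \(s\) is a morphism into \(B\) annihilated by \(\coker(\alpha)p\), then \(ps=\alpha s_1\) for a unique \(s_1\), and \(s-as_1=ks_2\) for a unique \(s_2\). Thus \((a\ \ k)\colon A\oplus K\to B\) is a kernel of \(\coker(\alpha)p\). Now \HSD, applied to \(A\leq A\oplus K\) in \(B\), shows that \(K\to B/A\) is a normal monomorphism.
\end{proof}

\begin{lemma}\label{L:Five}
Suppose that \(\CC\) satisfies \DPN. Let \(X\xrightarrow{i}E\xrightarrow{e}C\) and \(X\xrightarrow{i'}E'\xrightarrow{e'}C\) be short exact. Then every \(w\colon E\to E'\) with \(wi=i'\) and \(e'w=e\) is invertible.
\end{lemma}
\begin{proof}
The object \(E\oplus E'\) has the normal subobjects
\[
1\oplus i'\colon E\oplus X\to E\oplus E'\qquad\text{and}\qquad\tbinom{1}{-w}\colon E\to E\oplus E',
\]
with cokernels \((0\ \ e')\) and \((w\ \ 1)\). The composite of the second subobject with the first cokernel is \(-e\), which is normal. By \DPN, its dinversion \((w\ \ i')=w\circ(1\ \ i)\) is normal. Since \((1\ \ i)\) is an epimorphism, \(w\) is normal by the dual of (N1).

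If \(ws=0\), then \(es=0\), so \(s=is'\) with \(i's'=0\), whence \(s=0\). Thus \(w\) has zero kernel, and dually zero cokernel. It is invertible by (N2).
\end{proof}

\begin{theorem}\label{T:Additive}
For a 2-z-exact 2-category whose 1-truncation is additive, and in particular for a preabelian category, the following conditions are equivalent:
\begin{enumerate}[label=\textup{(\roman*)}]
\item it is homologically self-dual;
\item it satisfies \DPN;
\item the Snake Lemma holds in it.
\end{enumerate}
The connecting 1-cell may then be chosen to commute with all morphisms of ladders up to an invertible 2-cell.
\end{theorem}
\begin{proof}
By Lemma~\ref{L:AddDPN} and Proposition~\ref{P:Necessary}, only (ii)~\(\Rightarrow\)~(iii) remains. By Lemma~\ref{L:Reduce} we may consider a reduced ladder. Put
\[
\delta=\begin{pmatrix}b&0\\g&c\end{pmatrix}\colon B\oplus X\to C\oplus Y.
\]
Since the rows of the ladder are short exact, \(\binom{a}{-f}\colon A\to B\oplus X\) is a kernel of \(\delta\), and \((h\ \ {-d})\colon C\oplus Y\to Z\) is a cokernel of \(\delta\). Let \(w\colon E\to E'\) be the comparison from the coimage of \(\delta\) to its image.

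In \(B\oplus X\), pair the normal subobject \(A\) with each of the two summands. The composites \(a\colon A\to B\) and \(-f\colon A\to X\) are normal monomorphisms. By \DPN\ and (N3), so are their dinversions, and we obtain short exact sequences
\[
X\to E\to C\qquad\text{and}\qquad B\xrightarrow{\ r\ }E\to N.
\]
Dually, the two projections of \(E'\) give short exact sequences
\[
X\to E'\to C\qquad\text{and}\qquad H\to E'\xrightarrow{\ s\ }Y.
\]
From the matrix of \(\delta\) we read off that \(w\) induces the identity on \(X\) and on \(C\), and that \(swr=g\). By Lemma~\ref{L:Five}, we may identify \(E\) with \(E'\) along \(w\).

Now \(B\) and \(H\) are normal subobjects of \(E\), and the composite \(B\to E/H=Y\) is the normal morphism \(g\). By \DPN, its dinversion
\[
\partial\colon H\to E/B=N
\]
is normal. By (N3), the kernel of \(\partial\) is \(K\) and its cokernel is \(J\). The resulting morphism \(K\to H\) is \(\overline b\), because \(B\to E\to C\) is \(b\). Likewise \(N\to J\) is \(\underline c\), because \(X\to E\to Y\) is \(c\). Hence \(0\to K\to H\to N\to J\to0\) is exact. Every step of the construction is functorial in the ladder.
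\end{proof}

\begin{remark}
The morphism \(w\) is that of the Two-Square Lemma of \cite{FHH}. Generalov proves it invertible when \(c\) is stable under pushouts and \(b\) under pullbacks, and Kopylov weakens these assumptions in P-semi-abelian categories; see \cite[Sections~2 and~3]{Kopylov}. In Example~\ref{Ex:Q}, the pushout of \(c\) along \(\coker f\) is the zero morphism \(\ZZ/2\to\ZZ/2\). So Theorem~\ref{T:Additive} covers ladders in which \(c\) is not stable and, in \(\QQ\times\QQ\op\), ladders in which neither \(b\) nor \(c\) is. That category also fails each of \DI, \NEC\ and \NMC, since it is not tame.
\end{remark}

\end{document}
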